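# The Limiting Distribution of the Independence Number of the Random Hypergraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r\ge3$. We determine the limiting distribution of the independence number of the random $r$-uniform hypergraph $H^r_{n,p}$ whenever the average degree tends to infinity and $p\le n^{-\epsilon}$. It is concentrated on two values if and only if $p\gg(\log n)^{2/(r+1)}n^{-r(r-1)/(r+1)}$. At and below this threshold it is close in total variation to a rounded Gaussian with explicit variance.

## 1 Introduction

A set of vertices in a hypergraph $H$ is *independent* if it contains no edge, and $\alpha(H)$ is the largest size of such a set. In the random hypergraph $H^r_{n,p}$ each $r$-subset of $[n]$ is an edge independently with probability $p$. A random variable is *concentrated on $w$ values* if it lies in some deterministic set of $w$ consecutive integers with high probability (whp).

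For graphs and constant $p$, two-point concentration goes back to Bollobás and Erdős [3] and Matula [11]. Bohman and Hofstad extended it to $p>n^{-2/3+\epsilon}$ in [1], and to $p\gg(\log n/n)^{2/3}$ in [2]. An argument of Sah and Sawhney (see [1]) shows that the exponent $2/3$ is best possible, and [1] asks how large the fluctuations are for smaller $p$. Their order is found in [2] for $n^{-3/4+\epsilon}<p<n^{-2/3-\epsilon}$, and Chen and Guo [5] recently proved the pointwise anti-concentration conjectured in [1].

For hypergraphs, Krivelevich and Sudakov [10] found the first order asymptotics of the independence number. Vakhrushev [12] adapted the augmented independent sets of [1] to prove two-point concentration down to $p=n^{-r(r-1)/(r+1)+\epsilon}$. We know of no earlier result giving the order of the fluctuations below this point. Here we find the exact threshold, and the whole distribution below it.

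Throughout, $r\ge3$ and $\epsilon>0$ are fixed, and we assume
$$n^{r-1}p\to\infty\qquad\text{and}\qquad p\le n^{-\epsilon}.$$

**Theorem 1.** *$\alpha(H^r_{n,p})$ is concentrated on two values if and only if*
$$p=\omega\left((\log n)^{2/(r+1)}\,n^{-r(r-1)/(r+1)}\right).$$
*If this condition fails then it is not concentrated on any fixed number of values.*

Theorem 1 follows from a more precise statement. Set $m=-\binom nr\log(1-p)$, which is asymptotically the expected number of edges. Let $k$ be the largest integer with $\binom nk(1-p)^{\binom kr}\ge1$, and define
$$\sigma=\frac{k}{(r-1)\sqrt m}.$$

**Theorem 2.** *There is a real sequence $\kappa=(1+o(1))k$ with the following properties.*

*(i) If $\sigma\to0$ then $\alpha(H^r_{n,p})$ is concentrated on two values.*

*(ii) If $\liminf\sigma>0$ and $Z$ is a standard Gaussian, then*
$$\sum_j\Big|\,\mathbb P\big(\alpha(H^r_{n,p})=j\big)-\mathbb P\big(\lfloor\kappa+\sigma Z\rfloor=j\big)\Big|\to0 .$$

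When $\sigma\to\infty$, part (ii) gives both a central and a local limit theorem, however slowly the average degree grows. Theorem 2 answers the hypergraph version of the question in [1]. We do not settle the original question for graphs, as our estimates need $r\ge3$.

The proofs in [1] and [12] locate the independence number with a very precise second moment calculation, and the structures to be counted grow more complicated as $p$ decreases. We only locate it up to an error much larger than $\sigma$. This is enough to show that the maximum independent sets fall into well separated, rigid clusters. We then add edges one at a time and establish two facts: the steps at which the independence number drops are sharply concentrated, and they are almost equally spaced. The fluctuations in $H^r_{n,p}$ therefore come from the number of edges.

Several ingredients have precedents for graphs. The role of the number of edges appears in the argument of Sah and Sawhney and in [2]. The separation of clusters was studied by Coja-Oghlan and Efthymiou [6]. Cores obtained by pruning appear in the work of Ding, Sly and Sun [7] and in [5], and Chen and Guo also add vertices in order to bound the number of clusters. Our covariance formula is of the kind that Chatterjee [4] uses to relate concentration to chaos.

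Section 2 contains the moment calculations, and Section 3 describes the clusters. The two facts above are proved in Sections 4 and 5, and the theorems in Section 6. We close with some open questions.

## 2 Preliminary Calculations

Let $e_1,e_2,\dots$ be independent uniformly random $r$-subsets of $[n]$, and let $H_t$ have edges $e_1,\dots,e_t$. Repeated edges are counted separately. Let $\Pi(t)$ be an independent Poisson process of rate one, and put $H(t)=H_{\Pi(t)}$. Apart from repetitions, $H(m)$ is $H^r_{n,p}$.

An event holds *wvhp* if it fails with probability $n^{-\omega(1)}$. For integers $1\le t\le n^r$ we have $\mathbb P(\Pi(t)=t)\ge n^{-r}$, so a property that holds wvhp in $H(t)$ also holds wvhp in $H_t$.

Given a set $S$ and a vertex $v\notin S$, a *link* of $v$ is an edge consisting of $v$ and $r-1$ vertices of $S$. Define
$$q(a)=\binom ar\Big/\binom nr,\qquad \lambda(t,a)=t\binom a{r-1}\Big/\binom nr,\qquad f_t(a)=\log\binom na-tq(a).$$
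In $H(t)$ the expected number of independent $a$-sets is $e^{f_t(a)}$. For a fixed $a$-set, the numbers of links of the other vertices are independent Poisson variables with mean $\lambda(t,a)$.

We write
$$x=k/n,\qquad \ell=\log(1/x),\qquad q=q(k),\qquad g=(r-1)m/k,\qquad D=kx^{5/4}+k^{3/5}.$$
Our assumptions give $x\to0$ and $k\ge n^{\epsilon/r}$. Hence $x$ and $D/k$ are smaller than every fixed power of $1/\ell$, which we use without further comment.

The function $f_m$ is concave and $0\le f_m(k)<f_m(k)-f_m(k+1)=O(\ell)$. So Stirling's formula gives $mq=k(\ell+1)+O(kx+\log n)$. It follows that
$$k^{r-1}\sim\frac{r!\,\ell}{p},\qquad \ell\sim\frac{\log(n^{r-1}p)}{r-1},\qquad g\sim\frac{(r-1)\ell}{q},\qquad \sigma^2=\frac m{g^2}\sim\frac{kx^r}{(r-1)^2\ell}.\tag{1}$$

Let $I=\{t:|t-m|\le\sqrt\ell\,gD\}$, and call a set *large* if its size is within $\ell D$ of $k$. For $t\in I$ and $|a-k|\le\ell D$ we have
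$$\begin{gathered}tq(a)=k(\ell+1)+O(kx+\ell^2D),\qquad \lambda(t,a)=r(\ell+1)+o(1),\\ f_t(a)=O(\ell^2D),\qquad f_t(a+1)-f_t(a)=-(r-1)\ell+O(1).\end{gathered}\tag{2}$$
Thus the largest integer $k_t$ with $f_t(k_t)\ge0$ satisfies
$$k_t=k-(1+o(1))(t-m)/g+O(1).\tag{3}$$

Finally, set $\rho=\ell^{-3}$ and $J=(1+2\rho)xk+\ell^9D$. Two large sets are *distant* if they share at most $J$ vertices, and *close* if they share at least $(1-\ell^{-9})k$ vertices. Since $r\ge3$, for $t\in I$ we have
$$tq(J)=O\big(k\ell(J/k)^r\big)=o(D^2/k),\qquad \lambda(t,J)=o(1).\tag{4}$$

**Lemma 3.** *Let $\pi(j)$ be the probability that two independent random large sets of given sizes $a,a'$ share exactly $j$ vertices. If $t\in I$ and $J\le j\le(1-\ell^{-9})k$ then $\pi(j)e^{tq(j)}\le e^{-\Omega(\ell^3D)}$.*

*Proof.* Put $u=j/k$. If $u\le\ell^{-4}$ then $tq(j)\le2k\ell u^r\le2j\ell^{-7}$. As $j\ge(1+\rho)aa'/n$, the Chernoff bound gives $\pi(j)\le e^{-\rho^2j/6}$. The product is at most $e^{-j\ell^{-6}/7}$, and $j\ge\ell^9D$.

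For $u>\ell^{-4}$ we use $\pi(j)\le\binom aj\binom{a'}j/\binom nj$. Writing $\mathrm{Ent}$ for the binary entropy function, we get
$$\log\pi(j)+tq(j)\le k\big[2\,\mathrm{Ent}(u)-(\ell+1)(u-u^r)\big]+O(kx+\ell^2D).$$
In this range $\mathrm{Ent}(u)=O(u(1-u)\log\ell)$, while $u-u^r\ge u(1-u)$. So the right side is at most $-k\ell^{-8}/4$. ∎

We next locate the independence number roughly. Following Frieze [8], we combine a second moment bound with a concentration inequality. As in the Appendix of [1], we count maximal sets.

**Lemma 4.** *If $t\in I$ then wvhp $|\alpha(H(t))-k_t|\le D$.*

*Proof.* The upper bound follows from (2) and Markov's inequality. For the lower bound let $a=k_t-\lceil D/2\rceil$ and $h=e^{-\lambda(t,a)}=\Theta(x^r)$. Let $X$ count the maximal independent $a$-sets. Since $nh\ell=o(D)$,
$$\mathbb E X=e^{f_t(a)}(1-h)^{n-a}\ge e^{\ell D/3}.$$
We split $\mathbb EX^2$ according to $j=|S\cap T|$.

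**Case 1: $j\le J$.** Every vertex outside $S\cup T$ needs a link to each set. So both sets are counted with probability at most
$$e^{-2tq(a)+tq(j)}\big(1-2h+h^2e^{\lambda(t,j)}\big)^{n-2a}.$$
By (4), these pairs contribute at most $(\mathbb EX)^2\exp\{tq(J)+O(nh^2+kh)\}=(\mathbb EX)^2e^{o(D^2/k)}$.

**Case 2: $J<j\le(1-\ell^{-9})k$.** Ignoring maximality costs a factor $e^{O(nh)}=e^{o(D)}$. By Lemma 3 the contribution is $o((\mathbb EX)^2)$.

**Case 3: $j>(1-\ell^{-9})k$.** Put $i=a-j$ and condition on $S$ being a maximal independent set. If $T$ is independent then each of the $i$ vertices of $T\setminus S$ has no link to $S\cap T$. These events are independent, and each has conditional probability at most
$$e^{-\lambda(t,j)}\,\frac{\lambda(t,a)-\lambda(t,j)}{1-h}=O(x^r\ell i/k).$$
There are $\binom ai\binom{n-a}i$ choices for $T$. So the contribution is at most
$$\mathbb EX\Big(1+\sum_{i\ge1}\big(O(nx^r\ell)/i\big)^i\Big)\le e^{o(D)}\,\mathbb EX\le(\mathbb EX)^2 .$$

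Therefore $\mathbb P(\alpha\ge a)\ge e^{-o(D^2/k)}$. Now group the $r$-sets by their largest vertex. Changing one group changes $\alpha$ by at most one, and $a$ groups certify that $\alpha\ge a$. So Talagrand's inequality (see [9, Section 2.5]) gives
$$\mathbb P(\alpha\le a-w)\,\mathbb P(\alpha\ge a)\le e^{-w^2/(4a)}.$$
Take $w=D/3$ and note that $D^2/k\ge k^{1/5}$. ∎

## 3 Clusters of maximum independent sets

### 3.1 Overlaps

Let $G$ and $G'$ be random hypergraphs with $t_0$ common edges, and with $t_1$ and $t_2$ further edges respectively. All these edges are uniform and independent. Suppose that $t_0+t_1,\ t_0+t_2\in I$.

**Lemma 5.** *The following hold wvhp for all large sets that are independent in $G$ or in $G'$.*

*(a) Any two are close or distant.*

*(b) Any three that are pairwise distant have at most $\ell^3D$ common vertices.*

*(c) If $t_0\le(1-\ell^{-7}/2)m$ then no such set of $G$ is close to such a set of $G'$.*

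*Proof.* We may replace $t_0,t_1,t_2$ by independent Poisson variables with these means. Let $t^*=\max I$. By inclusion-exclusion, the probability that several sets $S_i$ are independent in their respective hypergraphs is at most the product of the individual probabilities times $\prod_{i<i'}e^{t^*q(|S_i\cap S_{i'}|)}$. The expected number of large independent sets is $e^{O(\ell^2D)}$ by (2). So (a) follows from Lemma 3.

For (b), the correction factor is $e^{o(D)}$ by (4). A random large set has at least $w=\ell^3D$ vertices in a given set of size $J$ with probability at most $(2eJx/w)^w\le e^{-w}$. This beats the factor $e^{O(\ell^2D)}$.

For (c), note that $t_2\ge m\ell^{-7}/3$. A given large set is close to $e^{O(k\ell^{-8})}$ large sets. Each of these contains none of the further edges of $G'$ with probability $e^{-\Omega(k\ell^{-6})}$. ∎

When (a) holds, closeness is an equivalence relation on these sets. The classes into which it divides the maximum independent sets of a hypergraph $H$ are the *clusters* of $H$. We let $c(H)$ be their number.

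### 3.2 Rigidity

We now show that an independent set can be modified cheaply in only a few places. Set $y=\lfloor k/\ell^6\rfloor$. Given an independent set $S$ and $X\subseteq S$, call $v\notin S$ *$X$-light* if at most $\ell/4$ of its links are disjoint from $X$.

**Lemma 6.** *Let $t\in I$. Wvhp, for every large independent set $S$ of $H_t$ there are sets $W\subseteq S$ and $Y\subseteq[n]\setminus S$ such that:*

*(a) $|W|\le\rho k$, and $S\cup Y$ contains at most $\rho k$ edges, all of which lie in $W\cup Y$;*

*(b) for every $R\subseteq S\setminus W$ with $|R|\le y$, at most $|R|/2$ vertices outside $S\cup Y$ are $(W\cup R)$-light;*

*(c) the vertices with more than $\ell^2$ links have at most $k$ links in total.*

*Proof.* We work in $H(t)$ and condition on a fixed large set $S$ being independent. By (2), it suffices to bound the conditional probability of failure by $e^{-y}$.

If $d$ is the number of links of a vertex then $\mathbb E\exp\{d\,\mathbf 1_{d>\ell^2}\}\le1+e^{-\ell^2}$. So (c) fails with probability at most $\exp\{ne^{-\ell^2}-k\}\le e^{-k/2}$.

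For $|Y|\le2y$, the number $F$ of edges in $S\cup Y$ is Poisson with mean $\Lambda=(1+o(1))r\ell|Y|$. Hence $\mathbb P(F>\ell^2y)\le e^{-\ell^2y}$. There are at most $e^{3\ell y}$ such sets, so we may assume that $F\le\ell^2y$ for all of them.

Start with $W=Y=R^*=\emptyset$. While $|Y|<y$ and some set $R$ violates (b), do the following.

1. Add to $Y$ exactly $\lfloor|R|/2\rfloor+1$ of the $(W\cup R)$-light vertices outside $S\cup Y$.
2. Add $R$ to both $R^*$ and $W$.
3. Add to $W$ every vertex of $S$ that lies in an edge inside $S\cup Y$.

We always have $|R^*|\le2|Y|\le4y$, and so $|W|\le4y+r\ell^2y\le\rho k$. If the process stops with $|Y|<y$ then (a) and (b) hold.

Suppose that it reaches $|Y|\ge y$. Call an edge in $S\cup Y$ *private* if it has exactly one vertex in $Y$, misses $R^*$, and shares no vertex of $S$ with another edge in $S\cup Y$. A private edge through $v\in Y$ is a link of $v$, and it was disjoint from $W\cup R$ when $v$ was chosen. So the number $P$ of private edges is at most $\ell|Y|/4$.

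We show that this is unlikely for fixed $Y$ and $R^*$. Given $F\le\ell^2y$, expose the edges in $S\cup Y$ one at a time. Call an edge *bad* if it has at least two vertices in $Y$, meets $R^*$, or shares a vertex of $S$ with an earlier edge. Each edge is bad with conditional probability $O(\ell^{-4})$. The edges that are not bad are disjoint within $S$, so $P\ge F-rb$, where $b$ is the number of bad edges. Therefore
$$\mathbb E\big[e^{-P}\mathbf 1_{F\le\ell^2y}\big]\le\mathbb E\big(e^{-1}+o(1)\big)^F=\exp\{-(1-e^{-1}-o(1))\Lambda\}.$$
As $r\ge3$, the event that $P\le\ell|Y|/4$ and $F\le\ell^2y$ has probability at most $e^{-1.6\ell|Y|}$. For each value of $|Y|$ there are only $e^{(1+o(1))\ell|Y|}$ choices of $(Y,R^*)$. A union bound completes the proof. ∎

We call a hypergraph *typical* if its maximum independent sets are large, and its large independent sets satisfy Lemma 5(a),(b) and Lemma 6. Wvhp $H_t$ is typical for every integer $t\in I$.

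### 3.3 Resampling destroys a cluster

**Lemma 7.** *Let $H$ be typical with $t\in I$ edges. Let $S$ be a maximum independent set, and take $W$ from Lemma 6.*

*(a) Every member of the cluster of $S$ contains $S\setminus W$.*

*(b) Form $H'$ by resampling each edge of $H$ independently with probability $s\le\ell^{-7}$, and adding $b\le\ell/q$ further random edges. Put $\mu=(st+b)q$. The probability that $H'$ has an independent set $S'$ with $|S'|\ge|S|$ and $|S\setminus S'|\le y$ is at most $2e^{-\mu/16}$.*

*Proof.* Say that an edge of $H$ is *lost* if it is resampled. Let $K_1$ count the vertices outside $S\cup Y$ that lose more than $\ell/4$ links. Let $K_2$ count the lost edges in $S\cup Y$, and put $K=K_1+K_2$. Suppose that $S'$ is independent in $H'$ and that $R=S\setminus S'$ has size at most $y$. We claim that
$$|S'|-|S|\le K-|R\setminus W|/2.\tag{5}$$

A vertex of $S'\setminus(S\cup Y)$ has lost all its links that miss $R$. So it is either counted by $K_1$ or is $(W\cup R)$-light. By Lemma 6(b),
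$$|S'\setminus(S\cup Y)|\le K_1+|R\setminus W|/2 .$$
Next consider $S''=(S\setminus(R\cap W))\cup(S'\cap Y)$. By Lemma 6(a), any edge of $H$ in $S''$ lies in $S''\cap(W\cup Y)\subseteq S'$, and is therefore lost. Deleting one vertex from each such edge leaves an independent set of $H$. As $S$ is maximum, we get
$$|S'\cap Y|\le K_2+|R\cap W|.$$
Adding these two bounds and subtracting $|R|$ gives (5). Part (a) is the case $H'=H$, where $K=0$.

For (b), note that $K$ is a sum of independent indicators. By Lemma 6(a),(c),
$$\mathbb EK\le s\rho k+sk+n(\ell^2s)^{\ell/4}\le3sk=O(\mu/\ell).$$
The Chernoff bound gives $\mathbb P(K\ge\mu/8)\le e^{-\mu/8}$.

Now expose the new edges one at a time, and greedily build a matching of them inside $S\setminus W$. While the matching has fewer than $\mu=O(k\ell^{-6})$ edges, each new edge extends it with probability at least $q/2$. So with probability at least $1-e^{-\mu/16}$ it has more than $\mu/4$ edges. The set $R\setminus W$ must meet all of them. If also $K<\mu/8$, then (5) gives $|S'|<|S|$. ∎

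For each cluster we fix a member $S$ and call $S\setminus W$ the *core* of the cluster. It has at least $(1-2\rho)k$ vertices.

Let $B(H)$ be the intersection of all maximum independent sets of $H$. Then
$$\alpha(H+e)=\alpha(H)-\mathbf 1\{e\subseteq B(H)\}.\tag{6}$$
For typical $H$ we have $|B(H)|\ge(1-2\rho)k$ if $c(H)=1$, and $|B(H)|\le J$ otherwise.

## 4 Concentration with a fixed number of edges

**Lemma 8.** *Let $t\le t'$ be integers with $t-1,\ t'\in I$ and $t'-t\le\ell/q$. Then*

*(a) $\operatorname{Var}\alpha(H_t)=o(\sigma^2)+O(1)$;*

*(b) for every $j$,*
$$\operatorname{Cov}\big(\mathbf 1_{\alpha(H_t)\ge j},\ \mathbf 1_{\alpha(H_{t'})\ge j}\big)\le O\big(e^{-(t'-t)q/16}\big)+o(\sigma^2+1).$$

*Proof.* Let $\phi$ and $\psi$ be functions of a vector $\mathbf e$ with independent coordinates. Let $\mathbf e^{i,s}$ be obtained by resampling each coordinate other than the $i$th with probability $s$. Then
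$$\operatorname{Cov}(\phi,\psi)=\sum_i\int_0^1\mathbb E\,\operatorname{Cov}_{e_i}\big(\phi(\mathbf e),\psi(\mathbf e^{i,s})\big)\,ds,$$
where the inner covariance is over $e_i$ alone. Indeed, in terms of the Hoeffding decompositions $\phi=\sum_U\phi_U$ and $\psi=\sum_U\psi_U$, the integrand is $\sum_{U\ni i}(1-s)^{|U|-1}\mathbb E[\phi_U\psi_U]$.

For (a) we take $t'=t$. Let $G=H_{t-1}$. Form $G'$ by resampling each edge of $G$ with probability $s$ and adding $t'-t$ random edges. Write $B=B(G)$ and $B'=B(G')$. By (6), the quantity that we wish to bound is
$$t\int_0^1\mathbb E[w\,\Gamma]\,ds,\qquad\text{where}\qquad\Gamma=q(|B\cap B'|)-q(|B|)\,q(|B'|).\tag{7}$$
Here $w=1$ in (a), and $w=\mathbf 1\{\alpha(G)=\alpha(G')=j\}$ in (b).

We may assume that $G$ and $G'$ are typical and satisfy Lemma 5, since the contrary event contributes $n^{-\omega(1)}$. Let $\mathcal E$ be the event that $c(G),c(G')\le2$ and some maximum independent set of $G$ is close to one of $G'$.

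**Case 1: $\mathcal E$ fails.** If $c(G)=c(G')=1$ then $\Gamma\le q(J)-q((1-2\rho)k)^2$. Otherwise $B\cap B'$ lies in three pairwise distant maximum independent sets of $G$ or $G'$, and $\Gamma\le q(\ell^3D)$ by Lemma 5(b). By convexity,
$$(J/k)^r\le(1+O(\rho))x^r+O\big((\ell^{12}D/k)^r\big).$$
So in both situations $\Gamma\le x^r\cdot O\big(\rho x^r+(\ell^{12}D/k)^r\big)$. Since $tx^r=O(k\ell)$, the contribution to (7) is at most
$$O\Big(kx^r\ell^{-2}+\ell^{12r+1}\big(kx^{5r/4}+k^{1-2r/5}\big)\Big).$$
This is $o(\sigma^2+1)$, by (1) and because $r\ge3$.

**Case 2: $\mathcal E$ holds.** Here we use only $\Gamma\le2q$. If $s>\ell^{-7}$ then $\mathbb P(\mathcal E)=n^{-\omega(1)}$ by Lemma 5(c). Suppose that $s\le\ell^{-7}$, and let $\mu=(s(t-1)+t'-t)q$. Applying Lemma 7(b) to one set from each cluster of $G$ gives
$$\mathbb P\big(\mathcal E,\ \alpha(G')\ge\alpha(G)\big)\le4e^{-\mu/16}.$$
This covers (b), where $w=0$ unless $\alpha(G')=\alpha(G)$. In (a) the pair $(G,G')$ is exchangeable, so the same bound holds with the inequality reversed. The contribution to (7) is therefore at most
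$$16\,tq\int_0^1e^{-\mu/16}\,ds+n^{-\omega(1)}=O\big(e^{-(t'-t)q/16}\big)+n^{-\omega(1)}.\qquad∎$$

## 5 The time between consecutive drops

Let $M_j=\min\{t:\alpha(H_t)<j\}$. Then $L_j=M_j-M_{j+1}$ is the number of steps for which the independence number equals $j$.

**Lemma 9.** *Uniformly for $|j-k|\le3D$ we have $\mathbb E|L_j-g|=o(g)$.*

*Proof.* We work in continuous time, and say that $H(t)$ is at *level $j$* if $\alpha(H(t))=j$. Let $T_j$ be the time spent at level $j$. Since $\Pi(t)-t$ is a martingale, $\mathbb E|L_j-T_j|\le\sqrt{\mathbb ET_j}$. As $g\to\infty$, it suffices to prove the lemma for $T_j$.

We compare the processes on $n+i$ vertices for $-1\le i\le\log^2n$. In all of them each $r$-set arrives at rate $1/\binom nr$. This changes $k$ by $O(\log^2n)=o(D)$, so the results of Sections 2 and 3 apply to each process.

By (3) and Lemma 4, wvhp the levels within $4D$ of $k$ are visited only at times in $I$, and only by typical hypergraphs. The time until all $r$-sets have arrived has polynomially bounded moments. So the exceptional event changes the expectations below by $n^{-\omega(1)}$, and we suppress it.

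Set $A=x^{1-r}$ and $q'=q((1-2\rho)k)\sim q$. We begin with three observations.

**(O1)** Suppose that the process is at level $j$ with $c$ clusters. A cluster disappears when an edge lands in its core, which happens at rate at least $q'$. No new cluster appears at this level. So the expected remaining time at level $j$ is at most $(1+\log c)/q'$. The expected integral of $c(H(t))$ over that time is at most $c/q'$.

**(O2)** Suppose that $H=H(t)$ is at level $j$ with $c$ clusters, and let $H^+$ be the process with one more vertex $v$. Then
$$\mathbb P\big(\alpha(H^+)=j+1\mid H\big)=\Theta\big(\min\{cx^r,1\}\big).$$
Indeed, this event says that $v$ has no link to some maximum independent set. By (2), $v$ has no link to a given core with probability $O(x^r)$, which gives the upper bound. For the lower bound take one set from each cluster. Each receives no link with probability $\Theta(x^r)$, and by (4) the pairwise probabilities factorize up to a factor $1+o(1)$. Now apply the second moment method.

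**(O3)** The event $\{\alpha(H)=j,\ \alpha(H^+)=j+1\}$ is the same as $\{\alpha(H^+)=j+1,\ v\in B(H^+)\}$. Also, by (6), a process leaves its current level at rate $q(|B|)$. Hence for every level $j'$,
$$\int_0^\infty\mathbb E\big[q(|B(H(t))|);\ \alpha(H(t))=j'\big]\,dt\le1.\tag{8}$$

**The upper bound.** Let $u_i$ be the expected time that the process on $n+i$ vertices spends at level $j+i$. Let $u_i'$ be the part of this time with at least $A$ clusters. Denote this process by $H(t)$ and the next one by $H^+(t)$. By (O2), (O3) and the symmetry between vertices,
$$\Omega(x)\,u_i'\le\int_0^\infty\mathbb E\big[|B(H^+(t))|/n;\ \alpha(H^+(t))=j+i+1\big]\,dt .$$
If $H^+(t)$ has one cluster then $|B|/n=O(x/q)\cdot q(|B|)$, and otherwise $|B|\le J$. So (8) bounds the right side by $O(x/q)+(J/n)u_{i+1}$. Together with (O1), this gives
$$u_i\le\frac{\log A+O(1)}{q'}+O(J/k)\,u_{i+1}.$$
We have $J/k=o(1)$, and $u_i\le n^{r+1}$ for all $i$. Iterating $\lfloor\log^2n\rfloor$ times gives
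$$\mathbb ET_j=u_0\le(1+o(1))(r-1)\ell/q=(1+o(1))g .$$

**The lower bound.** Let $H$ be the state of the process on $n$ vertices just before it drops from level $j+1$. Let $v$ be a random vertex of the edge that causes the drop. Given $H$, the vertex $v$ is uniform in $B(H)$, and so $\alpha(H-v)=j$.

We claim that whp $c(H-v)\ge A/\ell$. For a state at level $j+1$ and a given vertex of $B$, the drop occurs with that choice of $v$ at rate $q(|B|)/|B|=O(q/k)$. We sum over the $n$ vertices, and apply (O3) and (O2) to the process $H^-(t)$ on $n-1$ vertices. This shows that the claim fails with probability at most
$$O(q/x)\cdot O(x^r)\int_0^\infty\mathbb E\big[c(H^-(t));\ \alpha(H^-(t))=j,\ c(H^-(t))<A/\ell\big]\,dt .$$
By (O1) the integral is at most $A/(\ell q')$. So the probability is $O(1/\ell)$, as claimed.

Independent sets of $H-v$ are unaffected by the edge that causes the drop. So whp the process enters level $j$ with at least $A/\ell$ pairwise distant independent $j$-sets.

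Fix $\eta\in(0,1)$. Each of these sets stays independent for a further time $(1-\eta)g$ with probability $A^{-(1-\eta)+o(1)}$, so the expected number of survivors tends to infinity. The pairwise survival probabilities factorize up to a factor $e^{gq(J)}=1+o(1)$. By Chebyshev's inequality, whp some set survives, and then $T_j\ge(1-\eta)g$.

Thus $\mathbb E(g-T_j)_+=o(g)$. Together with the upper bound, this gives $\mathbb E|T_j-g|=o(g)$. ∎

## 6 The limiting distribution

*Proof of Theorem 2.* Let $t_0=\lfloor m\rfloor$ and let $j_0$ be an integer median of $\alpha(H_{t_0})$. Let $m_0$ be an integer median of $M_{j_0}$. By Lemma 4 and (3), we have $|j_0-k|\le2D$ and $m_0=m+O(gD)$. Define
$$\kappa=j_0+(m_0-m)/g .$$
Passing to subsequences, we may assume that $\sigma$ has a limit in $[0,\infty]$. We write $o_P(a)$ for a random variable which, divided by $a$, tends to zero in probability.

Recall that $\sigma g=\sqrt m$, and note that $\sigma=o(D)$. So Lemma 9 gives
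$$M_j=M_{j_0}+(j_0-j)g+o_P(g+\sqrt m)\qquad\text{whenever } j=j_0+O(\sigma+1).\tag{9}$$
We claim that
$$M_{j_0}=m_0+o_P(g+\sqrt m)\qquad\text{and}\qquad m_0=m+O(g)+o(\sqrt m).\tag{10}$$

Suppose first that $\sigma\to\infty$. Fix $\eta>0$ and let $w=\lceil\eta\sigma\rceil$. By Lemma 8(a), whp $M_{j_0+w}\le t_0<M_{j_0-w}$. Since $\eta$ is arbitrary, (9) gives $M_{j_0}=m+o_P(\sqrt m)$, and (10) follows.

Now suppose that $\sigma$ is bounded. For $j=j_0$, the covariance in Lemma 8(b) equals $\mathbb P(M_{j_0}\le t)\,\mathbb P(M_{j_0}>t')$. It is $o(1)$ when $t'-t=\lfloor\sqrt\ell/q\rfloor=o(g)$. Taking first $t=m_0$ and then $t'=m_0-1$ gives $M_{j_0}=m_0+o_P(g)$. By the choice of $j_0$, the events $M_{j_0}>t_0$ and $M_{j_0+1}\le t_0$ each have probability at least $1/2$. With (9), this gives $m_0=m+O(g)$, and (10) follows again.

Combining (9) and (10), we have
$$M_j=m+(\kappa-j)g+o_P(g+\sqrt m)\qquad\text{whenever } j=\kappa+O(\sigma+1).\tag{11}$$
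Write $\alpha=\alpha(H(m))$. Then $\alpha\ge j$ if and only if $\Pi(m)<M_j$, and $\Pi(m)$ is independent of the variables $M_j$.

**Case 1: $\sigma\to0$.** Here $\Pi(m)=m+o_P(g)$. Let $j=\lfloor\kappa-1/4\rfloor$. By (11), whp $M_{j+2}\le\Pi(m)<M_j$. So $\alpha\in\{j,j+1\}$ whp.

**Case 2: $\sigma$ has a positive finite limit.** By (11) and the central limit theorem for $\Pi(m)$,
$$\mathbb P(\alpha\ge j)=\mathbb P(\kappa+\sigma Z\ge j)+o(1)$$
whenever $j-\kappa$ is bounded. This implies (ii).

**Case 3: $\sigma\to\infty$.** Let $\varphi$ be the standard Gaussian density. Uniformly in $i$ we have
$$\mathbb P(\Pi(m)=i)=m^{-1/2}\big(\varphi((i-m)/\sqrt m)+o(1)\big).$$
Let $j=\kappa+O(\sigma)$, and sum this over the $L_j$ integers $i$ with $M_{j+1}\le i<M_j$. By (11), whp all of them lie within $o(\sqrt m)$ of $m+(\kappa-j)g$. By Lemma 9, $L_j/g\to1$ in $L^1$. Hence
$$\mathbb P(\alpha=j)=\sigma^{-1}\big(\varphi((\kappa-j)/\sigma)+o(1)\big).$$
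Summing over $|j-\kappa|\le C\sigma$ and letting $C\to\infty$ gives (ii). ∎

*Proof of Theorem 1.* By (1),
$$\sigma^{2(r-1)/(r+1)}=\Theta\Big(\big(\log(n^{r-1}p)\big)^{2/(r+1)}\,n^{-r(r-1)/(r+1)}\big/p\Big).$$
So the condition in Theorem 1 is equivalent to $\sigma\to0$. If it holds, we apply Theorem 2(i). If it fails, then $\sigma$ is bounded away from zero along a subsequence. For each fixed $w$, the probability that $\lfloor\kappa+\sigma Z\rfloor$ lies in any $w$ consecutive integers is then bounded away from one, and we apply Theorem 2(ii). ∎

## 7 Conclusion

We end with some remarks and questions.

- The assumption $r\ge3$ enters through the quality of Lemma 4. We need its error $D$ to be much smaller than the typical overlap $k^2/n$ of two unrelated sets, or else small enough that overlaps of order $D$ contribute $o(1)$ to (7). For graphs the first moment itself misses the independence number by an amount of order $k^2/n$ (see [1]), so the overlaps would have to be controlled in a different way.

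- Lemma 8(a) shows that fixing the number of edges removes almost all of the variance when $\sigma\to\infty$. The next source of fluctuation should be the number of pairs of edges that share a vertex. A heuristic calculation gives this a variance of order $k^{2r}/n^{2r-1}$, up to logarithmic factors.

  **Question 10.** *Is $\alpha(H_t)$ concentrated on two values whenever it is typically at most $n^{1-1/(2r)-\epsilon}$?*

- Our proof shows that $\kappa$ exists, but locates it only to within $O(D)$. It would be interesting to have an explicit formula for $\kappa$ with error $o(\sigma+1)$ throughout the range of Theorem 2.

## References

[1] T. Bohman and J. Hofstad, Two-point concentration of the independence number of the random graph, *Forum of Mathematics, Sigma* 12 (2024).

[2] T. Bohman and J. Hofstad, A note on two-point concentration of the independence number of $G_{n,m}$, arXiv preprint (2024).

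[3] B. Bollobás and P. Erdős, Cliques in random graphs, *Math. Proc. Cambridge Philos. Soc.* 80 (1976), 419–427.

[4] S. Chatterjee, *Superconcentration and Related Topics*, Springer, 2014.

[5] Y. Chen and X. Guo, Recovery of planted independent sets and pointwise anti-concentration of the independence number, arXiv:2612.44343.

[6] A. Coja-Oghlan and C. Efthymiou, On independent sets in random graphs, *Random Structures & Algorithms* 47 (2015), 436–486.

[7] J. Ding, A. Sly and N. Sun, Maximum independent sets on random regular graphs, *Acta Math.* 217 (2016), 263–340.

[8] A. Frieze, On the independence number of random graphs, *Discrete Math.* 81 (1990), 171–175.

[9] S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.

[10] M. Krivelevich and B. Sudakov, The chromatic numbers of random hypergraphs, *Random Structures & Algorithms* 12 (1998), 381–403.

[11] D. Matula, The largest clique size in a random graph, Technical Report, Southern Methodist University, 1976.

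[12] S. Vakhrushev, Concentration of the hypergraph's weak independence number, arXiv:2510.15117.
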